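\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\vre}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[A short proof of the dimension estimate for non-dense orbits]
{A short proof of the dimension estimate for non-dense orbits in homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an exponentially mixing flow on a homogeneous space $X=G/\Gamma$ of finite volume. For diagonalizable flows, Kleinbock and Mirzadeh bounded from below the Hausdorff codimension of the set of points whose orbits avoid a given set $U$ with compact complement. We give a short proof of their theorem, in which a comparison with a random walk takes the place of the covering argument. The proof does not use diagonalizability. A separate section extends the bound to arbitrary $U$, which answers a question of theirs.
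\end{abstract}

\maketitle

\section{Introduction}

In what follows $\Gamma$ is a lattice in a Lie group $G$ of dimension $N$, and $\mu$ is the invariant probability measure on $X=G/\Gamma$. We fix an element $Z$ of the Lie algebra $\fg$ of $G$, and write $g_s=\exp(sZ)$ and $F^+=(g_s)_{s\ge0}$. We also fix an inner product on $\fg$. It determines a right-invariant Riemannian metric on $G$ and a quotient metric on $X$, both written $\dist$. The constants implied by $\ll$, $\gg$, $\asymp$ and $O(\cdot)$ depend only on these data. For $U\subset X$, the object of study is
$$E(F^+,U):=\{x\in X:\overline{F^+x}\cap U=\varnothing\}.$$

When the flow is ergodic and $U$ has non-empty interior, this is a null set, and one wants a lower bound for its codimension $N-\dim E(F^+,U)$, where $\dim$ is Hausdorff dimension. Broderick and Kleinbock \cite{BK} derived such a bound from exponential mixing (Definition~\ref{def:em}) for neighborhoods of the cusp in the space of lattices. Kadyrov \cite{K} did so for small balls in a compact $X$. Kleinbock and Mirzadeh \cite{KMi1} then found a common generalization. Its statement involves the inner core and the neighborhood of a set,
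$$\sigma_rU:=\{x:\dist(x,U^c)>r\},\qquad \partial_rU:=\{x:\dist(x,U)<r\}.$$
It also involves the injectivity radius $r_0(Q)$ of a set $Q\subset X$. This is the supremum of those $r$ for which all the maps $g\mapsto gx$, $x\in Q$, are injective on the open $r$-ball $B(r)$ around $e\in G$.

Our purpose is to give a short proof of their result.

\begin{thm}\label{main}
Suppose that the flow $(X,F^+)$ is exponentially mixing. Then there is $r'>0$ with the following property. If $U\subset X$ has compact complement and $0<r<\min\big(r_0(\partial_1U^c),r'\big)$, then
\begin{equation}\label{bound}
\codim E(F^+,U)\gg\frac{\mu(\sigma_rU)}{\log(1/r)+\log\big(1/\mu(\sigma_rU)\big)}.
\end{equation}
\end{thm}

The right hand side is read as $0$ when $\mu(\sigma_rU)=0$. This is \cite[Theorem~1.1]{KMi1}, except that $F^+$ is not assumed to be $\Ad$-diagonalizable. The proof in fact bounds the upper box dimension.

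The argument in \cite{KMi1} first establishes effective equidistribution for translates of unstable horospheres. It then tessellates the horospherical subgroup, counts Bowen boxes inductively while controlling boundary effects, covers the boxes by balls, and returns to $X$ by a product theorem for Hausdorff dimension. The later papers \cite{KMi2,KMi3,KMi4} build on the same covering scheme, and we know of no other proof of the theorem.

None of these steps is needed here. We follow the random walk $x\mapsto g_thx$, where $h$ is a small random element of the unstable horospherical subgroup and $t$ is comparable to the denominator in \eqref{bound}. One application of the mixing inequality shows that a step starting near $U^c$ ends well inside $U$ with probability at least $\mu(\sigma_rU)/2$. On the other hand, the walk from $x$ stays close to the true orbit of a point $wx$, where the random element $w\in G$ does not depend on $x$. Since $w$ preserves $\mu$, small neighborhoods of $E(F^+,U)$ must have small measure, and this gives \eqref{bound}.

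The closest precedent is the `horospherical randomization' of Kim and Mor \cite{KiMo}, which uses the same random product $w$ together with the invariance of $\mu$. They combine it with a martingale inequality, effective equidistribution and quantitative non-divergence to prove a large deviation bound for semisimple $G$. Their exponent is quadratic in the deviation and depends on a Sobolev norm of the test function, so their theorem as stated does not give \eqref{bound}. Our observation is that, once the time step $t$ is long, the Markov property can replace those tools and gives the required linear dependence on $\mu(\sigma_rU)$. The link between such walks and diagonal orbits was exploited earlier by Simmons and Weiss \cite{SW}. Lemma~\ref{hit} is a one-sided form of Margulis's thickening argument, as in \cite{KM}. The passage from an escape rate to box dimension in \S\ref{sec:red} is standard; compare \cite{ShW}.

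In \cite[\S9.2]{KMi1} it is asked whether the compactness of $U^c$ can be dropped. With one more argument, which plays no part in the proof of Theorem~\ref{main}, we show that it can.

\begin{thm}\label{general}
Suppose that the flow $(X,F^+)$ is exponentially mixing. Then there is $r'>0$ such that \eqref{bound} holds for every $U\subset X$ and every $0<r<r'$.
\end{thm}

For general non-empty open $U$, the codimension was known to be positive in real rank one \cite{EKP} and for diagonalizable flows on irreducible quotients of semisimple groups \cite{KMi3}. An explicit bound similar to \eqref{bound} was proved in \cite{KMi2} for certain diagonal flows on the space of lattices. Those proofs need control of excursions into the cusps, whereas ours uses nothing about the geometry of $X$ at infinity.

Theorem~\ref{main} is proved in \S\S\ref{sec:hit}--\ref{sec:walk}, which treat in turn a single step of the walk, the reduction to a measure estimate, and the comparison of the walk with the flow. Theorem~\ref{general} is proved in \S\ref{sec:gen}. In \S\ref{sec:rem} we explain how the method also recovers the estimate of \cite{KMi1} along unstable subgroups.

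\section{Exponential mixing implies a hitting estimate}\label{sec:hit}

An element $Y\in\fg$ acts on functions on $G$ and on $X$ by $Yf(x)=\frac{d}{ds}f(\exp(sY)x)|_{s=0}$. For $f\in C^\infty(X)$ let $\|f\|_{\ell,2}$ be the sum of the $L^2(\mu)$-norms $\|Df\|_2$ over the monomials $D$ of degree at most $\ell$ in a fixed basis of $\fg$. Let $C_2^\infty(X)$ consist of those $f$ for which all these norms are finite. All functions are real-valued.

\begin{defn}\label{def:em}
The flow $(X,F^+)$ is {\sl exponentially mixing} if, for some $\gamma>0$ and $\ell\in\Z_+$, all $\varphi,\psi\in C_2^\infty(X)$ and all $s\ge0$ satisfy
\begin{equation}\label{em}
\left|\int_X\varphi(y)\psi(g_sy)\,d\mu(y)-\int_X\varphi\,d\mu\int_X\psi\,d\mu\right|\ll e^{-\gamma s}\|\varphi\|_{\ell,2}\|\psi\|_{\ell,2}.
\end{equation}
\end{defn}

This is the definition used in \cite{KMi1}, and we assume it from now on.

Put $|g|:=\dist(g,e)$. By right-invariance of the metric,
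$$|gh|\le|g|+|h|,\quad |\exp Y|\le\|Y\|,\quad |ghg^{-1}|\le\|\Ad g\|\,|h|,\quad \dist(gx,x)\le|g|.$$
In particular, for $s\ge0$ the map $g_s$ is $e^{\Lambda s}$-Lipschitz on $X$, where $\Lambda:=1+\|\ad Z\|$. Split $\fg=\tilde\fh\oplus\fh$ into $\ad Z$-invariant subspaces, with $\fh$ corresponding to the eigenvalues of positive real part and $\tilde\fh$ to all the others. By the Jordan normal form there is $\lambda>0$ such that
\begin{equation}\label{growth}
\|\Ad(g_s)|_{\tilde\fh}\|\ll(1+s)^N,\qquad \|\Ad(g_{-s})|_{\fh}\|\ll e^{-\lambda s}\qquad(s\ge0).
\end{equation}
By the inverse function theorem there are smooth maps $\xi$ and $\eta$, from a neighborhood of $e$ to $\tilde\fh$ and $\fh$ respectively, such that
\begin{equation}\label{split}
g=\exp\xi(g)\,\exp\eta(g),\qquad \|\xi(g)\|+\|\eta(g)\|\ll|g|.
\end{equation}

Now let $U\subset X$ and $r>0$ be given, and write
$$E:=E(F^+,U),\qquad m:=\mu(\sigma_rU),\qquad K:=\partial_{r/2}(U^c).$$
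We may assume that $E\ne\varnothing$ and $m>0$. Note that $\dist(K,\sigma_rU)\ge r/2$. With $b:=(2N+2\ell+1)/\gamma$, set
\begin{equation}\label{param}
\vre:=(rm)^{N+2},\qquad t:=b\log(1/\vre),\qquad a:=g_t.
\end{equation}
Then $t\asymp\log\frac1r+\log\frac1m$, and
\begin{equation}\label{small}
e^{-\gamma t}\vre^{-2(N+\ell)}=\vre,\qquad t^{2N+1}\vre=o\big((rm)^{N+1}\big).
\end{equation}
Here and below $o(\cdot)$ refers to $r\to0$ and is uniform in $U$. We will assume finitely many times that $r$ is small, for instance to have $t\ge1$. These assumptions determine $r'$.

Since $G$ contains a lattice, it is unimodular. Normalize its Haar measure so that the maps $g\mapsto gx$ locally carry it to $\mu$. Rescaling an even bump function in exponential coordinates gives a probability density $\theta\in C_c^\infty\big(B(\vre)\big)$ with $\theta(g^{-1})=\theta(g)$ and $|D\theta|\ll\vre^{-N-\deg D}$ for $\deg D\le\ell$. Define
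$$Sf(x):=\int_G\theta(g)f(gx)\,dg.$$
The operator $S$ is a self-adjoint contraction of $L^2(X)$ and preserves integrals. Since $DSf(x)=\int_G D\theta(g)f(g^{-1}x)\,dg$, it maps $L^2(X)$ into $C_2^\infty(X)$, and
\begin{equation}\label{smooth}
\|Sf\|_{\ell,2}\ll\vre^{-N-\ell}\|f\|_2.
\end{equation}

\begin{lem}\label{hit}
Let $U$ and $r$ be as in Theorem~\ref{main}. Let $\omega$ be a random element of $G$ with density $\theta$, and let $h:=\exp\eta(\omega)$. Then
$$\PP(ahx\notin K)\ge m/2\quad\text{for every }x\in K.$$
\end{lem}

\begin{proof}
As $\vre<r<r_0(\partial_1U^c)$, the map $g\mapsto gx$ is injective on $B(\vre)$. So the random point $\omega x$ has a smooth density $\varphi$, given by $\varphi(gx)=\theta(g)$ for $g\in B(\vre)$ and by $0$ elsewhere, and $\|\varphi\|_{\ell,2}\ll\vre^{-N-\ell}$. Take $\psi:=S1_{\sigma_rU}$. By \eqref{em}, \eqref{smooth} and \eqref{small},
$$\EE\,\psi(a\omega x)=\int_X\varphi(y)\psi(ay)\,d\mu(y)=m+O(\vre)\ge m/2.$$
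We have $0\le\psi\le1$, and $\psi$ vanishes outside the $\vre$-neighborhood of $\sigma_rU$. Hence $a\omega x$ lies in that neighborhood with probability at least $m/2$. Moreover
$$a\omega x=\exp\big(\Ad(a)\xi(\omega)\big)\,ahx.$$
So on this event \eqref{growth} and \eqref{split} give $\dist(ahx,\sigma_rU)\ll t^N\vre=o(r)$, and therefore $ahx\notin K$.
\end{proof}

\section{Reduction to a measure estimate}\label{sec:red}

For $n\in\N$ put $\delta_n:=\vre e^{-\Lambda tn}$ and $E_n:=\partial_{\delta_n}E$.

\begin{prop}\label{measure}
If $U$ and $r$ are as in Theorem~\ref{main}, then $\mu(E_n)\le e^{-mn/2}$ for all $n\in\N$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main} assuming Proposition~\ref{measure}]
Take a maximal $2\delta_n$-separated subset of $E$. The $\delta_n$-balls around its points are disjoint and lie in $E_n$. Since $E$ is contained in a compact set, for large $n$ each of them has measure $\gg\delta_n^N$. By maximality, $E$ is therefore covered by $O(\delta_n^{-N}e^{-mn/2})$ balls of radius $2\delta_n$. Hence
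$$\dim E\le\lim_{n\to\infty}\frac{N\log(1/\delta_n)-mn/2}{\log(1/\delta_n)}=N-\frac{m}{2\Lambda t}.$$
This is \eqref{bound}, because $t\asymp\log\frac1r+\log\frac1m$. As $(\delta_n)$ is a geometric sequence, the same bound holds for the upper box dimension.
\end{proof}

\section{Random walks and shadowing: proof of Proposition~\ref{measure}}\label{sec:walk}

Given $h_1,\dots,h_n\in G$ and $x\in X$, define
\begin{equation}\label{walk}
x_0:=x,\qquad x_j:=ah_jx_{j-1},\qquad w:=a^{-n}(ah_n)\cdots(ah_1).
\end{equation}
The next lemma holds for arbitrary $U$.

\begin{lem}\label{shadow}
Let $C>0$, and let $r$ be small in terms of $C$. Suppose that $h_j=\exp\eta_j$, where $\eta_j\in\fh$ and $\|\eta_j\|\le C\vre$ for all $j$. If $wx\in E_n$, then $x_0,\dots,x_n\in K$.
\end{lem}

\begin{proof}
For $0\le j\le n$ we have $a^jwx=w_jx_j$, where $w_n=e$ and, for $j<n$,
\begin{align*}
w_j&:=a^{j-n}(ah_n)\cdots(ah_{j+1})\\
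&\phantom{:}=\exp\big(\Ad(a^{j+1-n})\eta_n\big)\cdots\exp\big(\Ad(a^{-1})\eta_{j+2}\big)\exp\eta_{j+1}.
\end{align*}
By \eqref{growth}, $|w_j|\ll C\vre\sum_{i\ge0}e^{-\lambda ti}\ll C\vre$. Choose $z\in E$ with $\dist(wx,z)<\delta_n$. Then $a^jz\in U^c$, and
$$\dist(x_j,a^jz)\le|w_j|+\dist(a^jwx,a^jz)\le|w_j|+e^{\Lambda tj}\delta_n\le|w_j|+\vre<r/2.$$
Thus $x_j\in K$.
\end{proof}

Suppose now that $(h_1,\dots,h_n)$ is random, does not depend on $x$, and always satisfies the assumption of the lemma. Every value of $w$ preserves $\mu$, so Fubini's theorem gives
\begin{equation}\label{compare}
\mu(E_n)=\int_X\PP(wx\in E_n)\,d\mu(x)\le\int_X\PP(x_0,\dots,x_n\in K)\,d\mu(x).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{measure}]
Let $h_1,\dots,h_n$ be independent copies of the element $h$ of Lemma~\ref{hit}. By \eqref{split}, Lemma~\ref{shadow} applies to them with $C\ll1$. Conditionally on $h_1,\dots,h_{j-1}$, if $x_{j-1}\in K$, then $x_j\in K$ with probability at most $1-m/2$. Hence
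\begin{equation}\label{survive}
\PP(x_0,\dots,x_n\in K)\le(1-m/2)^n\le e^{-mn/2}\quad\text{for every }x\in X,
\end{equation}
and the proposition follows from \eqref{compare}.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Removing the compactness assumption: proof of Theorem~\ref{general}}\label{sec:gen}

Let $U$ be arbitrary, and keep the notation introduced above. Lemma~\ref{hit} is no longer available, since it needs a lower bound on the injectivity radius. We replace it by an $L^2$ estimate for a walk perturbed in all directions,
$$y_0:=x,\qquad y_j:=a\omega_jy_{j-1},$$
where the $\omega_j$ are independent with density $\theta$. Let $Tf(x):=f(ax)$, let $M$ be multiplication by the indicator function of $(\sigma_rU)^c$, and put $L:=STSTM$. Since $STf(x)=\EE f(y_1)$, for bounded Borel $f$ and all $x\in X$, $k\in\N$ we have
\begin{equation}\label{killed}
L^kf(x)=\EE\big[1_{\{y_2,y_4,\dots,y_{2k}\notin\sigma_rU\}}\,f(y_{2k})\big].
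\end{equation}
The following is the usual estimate for a walk on an expander confined to a subset, which goes back to \cite{AKS}.

\begin{lem}\label{gap}
The norm of $L$ on $L^2(X)$ is at most $e^{-m/4}$.
\end{lem}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the constants. Apply \eqref{em} to $Sf_1$ and $Sf_2$, where $f_1,f_2\in L^2(X)$. By \eqref{smooth}, \eqref{small} and the self-adjointness of $S$, this gives $\|STS-\Pi\|\ll\vre$. Since $\Pi T=\Pi$,
$$\|L\|\le\|\Pi M\|+O(\vre)=\sqrt{1-m}+O(\vre)\le1-m/4,$$
and the lemma follows.
\end{proof}

The walk $(y_j)$ may drift away from every true orbit, but it does so slowly. Put
\begin{equation}\label{defk}
k:=\big\lceil8(N+1)m^{-1}\log(1/\vre)\big\rceil,
\end{equation}
so that $k\ll t/m$ and $e^{-mk/8}\le\vre^{N+1}$.

\begin{lem}\label{couple}
For $1\le j\le2k$ there are $\eta_j\in\fh$ and $p_j\in G$, depending continuously on $\omega_1,\dots,\omega_j\in B(\vre)$ and not depending on $x$, such that
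$$\|\eta_j\|\ll\vre,\qquad |p_j|<r/2,\qquad y_j=p_jx_j.$$
Here $x_j$ is given by \eqref{walk} with $h_j=\exp\eta_j$.
\end{lem}

\begin{proof}
Start with $p_0:=e$, and suppose that $p_{j-1}$ has been constructed. As $|p_{j-1}|<1$, the element $\omega_j':=p_{j-1}^{-1}\omega_jp_{j-1}$ satisfies $|\omega_j'|\ll\vre$, with a constant independent of $j$. Define
$$\xi_j:=\xi(\omega_j'),\qquad\eta_j:=\eta(\omega_j'),\qquad p_j:=a\,p_{j-1}\exp(\xi_j)\,a^{-1}.$$
By \eqref{split} we have $\|\xi_j\|+\|\eta_j\|\ll\vre$ and $a\omega_jp_{j-1}=p_jah_j$. The latter identity gives $y_j=p_jx_j$. Finally,
$$p_j=\exp\big(\Ad(a^j)\xi_1\big)\cdots\exp\big(\Ad(a)\xi_j\big),$$
so \eqref{growth} and \eqref{small} yield $|p_j|\ll k(kt)^N\vre\ll t^{2N+1}m^{-N-1}\vre=o(r)$, uniformly in $j$. This closes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Form an infinite sequence $(h_j)$ by concatenating independent copies of the block $(h_1,\dots,h_{2k})$ of Lemma~\ref{couple}. For the corresponding walk \eqref{walk} put
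$$u_i(x):=\PP(x_1,\dots,x_{2ki}\in K),\qquad u_0:=1.$$
To absorb the drift at the end of a block we use the operator
$$Af(y):=(\max\theta)\int_{B(1)}f(gy)\,dg,$$
whose norm on $L^2(X)$ is $O(\vre^{-N})$. If $|p|<r/2$, then $B(\vre)p^{-1}\subset B(1)$, and so
\begin{equation}\label{dominate}
Sf(p^{-1}y)\le Af(y)\quad\text{for all }f\ge0\text{ and }y\in X.
\end{equation}

Define non-negative bounded Borel functions by $f_0:=1$ and $f_{i+1}:=TSTML^{k-1}Af_i$, so that $Sf_{i+1}=L^kAf_i$. We claim that $u_i\le Sf_i$ everywhere. This is clear for $i=0$; assume it for $i$. By Lemma~\ref{couple}, for $j\le 2k$ the condition $x_j\in K$ implies $y_j\notin\sigma_rU$. Conditioning on the first block, and then using \eqref{dominate} and \eqref{killed}, we get
\begin{align*}
u_{i+1}(x)&=\EE\big[1_{\{x_1,\dots,x_{2k}\in K\}}\,u_i(x_{2k})\big]\\
&\le\EE\big[1_{\{y_2,y_4,\dots,y_{2k}\notin\sigma_rU\}}\,Sf_i(p_{2k}^{-1}y_{2k})\big]\le L^kAf_i(x)=Sf_{i+1}(x).
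\end{align*}
This proves the claim.

By Lemma~\ref{gap} and \eqref{defk},
$$\|L\|^{k-1}\|A\|\ll e^{-mk/4}\vre^{-N}\le\vre e^{-mk/8}.$$
As $S$, $T$ and $M$ are contractions, for small $r$ it follows that $\|f_i\|_2\le e^{-mki/8}$ for all $i$. Now \eqref{compare} gives, for $n=2ki$,
$$\mu(E_n)\le\int_Xu_i\,d\mu\le\int_Xf_i\,d\mu\le e^{-mn/16}.$$
For any compact $Q\subset X$, the packing argument of \S\ref{sec:red}, applied to $E\cap Q$ along these values of $n$, shows that $\dim(E\cap Q)\le N-m/(16\Lambda t)$. This bound does not depend on $Q$, and $X$ is a countable union of compact sets. Hence \eqref{bound} holds.
\end{proof}

\section{Concluding remarks}\label{sec:rem}

\subsection{Estimates along unstable subgroups}
Kleinbock and Mirzadeh deduce their theorem from a bound along the orbits of certain subgroups \cite[Theorem~1.3]{KMi1}, which is also the source of their Diophantine application. We did not need that bound, but our argument gives it too.

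Let $P$ be a connected subgroup normalized by $F^+$, with Lie algebra contained in $\fh$, Haar measure $\nu$, and balls $B^P(\cdot)$ around $e$. Their hypothesis (EEP) asks for $\lambda'>0$ and $\ell'\in\N$ such that
\begin{multline*}
\left|\int_Pf(h)\psi(g_shx)\,d\nu(h)-\int_Pf\,d\nu\int_X\psi\,d\mu\right|\\
\ll e^{-\lambda's}\|f\|_{C^{\ell'}}\max\big(\|\psi\|_{C^1},\|\psi\|_{\ell',2}\big)
\end{multline*}
whenever $f\in C_c^\infty\big(B^P(1)\big)$, $\psi\in C_2^\infty(X)$, and $s$ exceeds a fixed affine function of $\log\big(1/r_0(\{x\})\big)$. Constants may now depend on $P$.

Assume (EEP), and let $r<r_0(\partial_{1/2}U^c)$ be small. Take $\psi=S1_{\sigma_rU}$, and let $f$ be a probability density on $B^P(\vre)$ constructed like $\theta$. The norms above are bounded by fixed powers of $1/\vre$. So, if the constant $b$ in \eqref{param} is taken large enough, (EEP) applies with $s=t$ at every $x\in K$, with error $O(\vre)$. The conclusion of Lemma~\ref{hit}, and with it \eqref{survive}, then holds for independent $h_j\in P$ with density $f$.

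The product formula in the proof of Lemma~\ref{shadow} shows that $w\in B^P(1)$. Fix any $x\in X$, and integrate the inequality $\PP(wgx\in E_n)\le e^{-mn/2}$ over $g\in B^P(3)$. By the invariance of $\nu$,
$$\nu\big(\{g\in B^P(2):gx\in E_n\}\big)\le\nu\big(B^P(3)\big)\,e^{-mn/2}.$$
The set on the left contains the $\delta_n$-neighborhood in $P$ of $\{g\in B^P(1):gx\in E\}$, so the packing argument of \S\ref{sec:red} applies in $P$. Countably many right translates of $B^P(1)$ cover $P$, and $x$ is arbitrary. Therefore $\{g\in P:gx\in E\}$ has codimension at least $m/(2\Lambda t)$ in $P$, which is the assertion of \cite[Theorem~1.3]{KMi1}.

\subsection{The logarithmic factor}
The denominator in \eqref{bound} is, up to a constant, the duration $t$ of one step of the walk. It is conjectured in \cite[\S9.1]{KMi1} that this factor is unnecessary when $U$ is a small ball or the complement of a large compact set. Our argument looks at an orbit only at the multiples of $t$, and it does not settle that conjecture.

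\end{document}
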